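# The GM-MDS theorem over smaller fields, with optimal field size for $k\le n^{2/3-o(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The GM-MDS theorem of Lovett and of Yildiz and Hassibi says that every $k\times n$ zero pattern satisfying the MDS condition is attained by an MDS matrix over every field of size $q\ge n+k-1$. We prove that
$$q\ \ge\ n-1+\Big\lfloor \min\Big\{\frac{k(k-1)}{n},\ \frac{Ck^3\ln^2k}{n^2}\Big\}\Big\rfloor$$
suffices, where $C$ is an absolute constant. In particular, if $n>\sqrt C\,k^{3/2}\ln k$, then $q\ge n-1$ suffices, which is the field size needed for a Reed–Solomon code of length $n$ to exist at all. In this range, every Reed–Solomon code attains every such pattern after a suitable permutation of its coordinates.

## 1. Introduction

Throughout, $2\le k\le n$. A $k\times n$ matrix is *MDS* if all its $k\times k$ minors are nonzero. It *attains* the zero pattern $S_1,\dots,S_k\subseteq[n]$ if its $(i,v)$ entry is zero whenever $v\in S_i$. A pattern attained by an MDS matrix must satisfy the *MDS condition*
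$$|I|+\Big|\bigcap_{i\in I}S_i\Big|\le k\qquad\text{for all nonempty } I\subseteq[k].$$

The *Reed–Solomon code* on distinct points $a_1,\dots,a_n\in\mathbb P^1(\mathbb F)$ is obtained by evaluating all binary forms of degree $k-1$ at fixed representatives of these points. All its generator matrices are MDS.

### Previous results

Dau, Song and Yuen [7] conjectured that the MDS condition is sufficient over every field of size $q\ge n+k-1$. Lovett [12] and Yildiz and Hassibi [14] proved this independently. The theorem has since been extended to other families of codes [3] and applied to list decoding [4]. To my knowledge, $n+k-1$ has remained the best bound for arbitrary patterns. It is, for example, the bound used in the recent paper [9].

Smaller fields were known for special patterns. Greaves and Syatriadi [8] and Chen and Zhang [6] obtained $q\ge n$ or $q\ge n+1$ under additional structural assumptions. Song and Cai [13] constructed sparsest balanced generator matrices for $q\ge n+\lceil k(k-1)/n\rceil$.

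### New results

Put $r=n-k$ and $C=2\cdot10^8$; the constant is not optimized. Define
$$\Delta(n,k)=\left\lfloor\min\left\{\frac{k(k-1)}{n},\ \ \frac{r(r-1)(k-1)}{n},\ \ \frac{Ck^3\ln^2k}{n^2}\right\}\right\rfloor .$$

**Theorem 1.** *Let $S_1,\dots,S_k\subseteq[n]$ satisfy the MDS condition. Let $\mathbb F$ be any field, and let $A\subseteq\mathbb P^1(\mathbb F)$ have at least $n+\Delta(n,k)$ elements. Then there are distinct $a_1,\dots,a_n\in A$ whose Reed–Solomon code has a generator matrix attaining the pattern.*

*In particular, the pattern is attained by an MDS matrix over $\mathbb F_q$ whenever $q\ge n-1+\Delta(n,k)$.*

This bound is smaller than $n+k-1$ for all $n$ and $k$. At a fixed rate $R=k/n$, it replaces $(1+R)n$ by $(1+R^2)n$. The main consequence is the case $\Delta=0$.

**Corollary 2.** *Suppose that $n>k(k-1)$ or $n>\sqrt C\,k^{3/2}\ln k$. Given any pattern satisfying the MDS condition, every $[n,k]$ Reed–Solomon code has a generator matrix attaining it after a permutation of coordinates. Hence every field of size $q\ge n-1$ suffices.*

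The field size in Corollary 2 is optimal for Reed–Solomon codes. It is also optimal among all linear MDS codes wherever the bound $n\le q+1$ of the MDS conjecture holds. This includes prime fields for $2\le k\le n-2$, by Ball's theorem [2]. By a recent preprint of Chen and Huang [5], it also includes all fields of characteristic two for $4\le k\le n-4$. Whether $q\ge n-1$ suffices for *all* $k$ is not settled here.

Padding a pattern with empty sets, as in [12, Section 1.4], gives the corresponding result for support-constrained codes of minimum distance $d<n$. The field size $2n-d$ there improves to $n-1+\Delta(n,n-d+1)$.

### Method

We must find distinct points at which a certain determinant $D(y_1,\dots,y_n)$ is nonzero. The first two terms of $\Delta$ come from choosing the points greedily. The third is the main work. When $\Delta=0$, the last point is forced, although $D$ may have large degree in every variable.

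We multiply $D$ by a monomial and antisymmetrize. To choose the monomial, we take leading coefficients of $D$ one variable at a time, in random order. Because $D$ vanishes to high order when many variables coincide, the degrees in the remaining variables fall at an almost constant rate. This regularity lets us construct a monomial that cannot cancel under antisymmetrization, in any characteristic.

## 2. The determinant and the first two bounds

We use two published results.

**Fact A** ([7, Theorem 2], in complementary form). *If $S_1,\dots,S_k\subseteq[n]$ satisfy the MDS condition, they can be enlarged to $(k-1)$-subsets of $[n]$ that still satisfy it.*

So assume from now on that $|S_i|=k-1$ for all $i$. Put
$$f_i(x)=\prod_{v\in S_i}(x-y_v),\qquad D(y_1,\dots,y_n)=\det\big([x^h]f_i\big)_{1\le i\le k,\ 0\le h\le k-1}.$$

**Fact B** (algebraic GM-MDS theorem [12, 14]). *The polynomial $D$ is nonzero over every field.*

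Fact B is stated in [12] for finite fields. This implies the general case because $D$ has integer coefficients.

For $a\in\mathbb P^1(\mathbb F)$, let $L_a$ be a nonzero linear form vanishing at $a$. To prove Theorem 1, it suffices to find distinct $a_v\in A$ such that the $k$ forms $\prod_{v\in S_i}L_{a_v}$ are linearly independent. Their evaluations are then the required rows.

Linear independence is unaffected by extending the field or changing projective coordinates. We may take $A$ finite, extend $\mathbb F$, and move a point outside $A$ to infinity. Thus we may assume $A\subseteq\mathbb F$, and our task is to **find distinct $a_1,\dots,a_n\in A$ with $D(a_1,\dots,a_n)\neq0$**.

Say that a polynomial has *order at least $\mu$ along* $W\subseteq[n]$ if, after substituting $y_v=z+\xi_v$ for $v\in W$, every monomial has total degree at least $\mu$ in the $\xi_v$. Here $z$ and the $\xi_v$ are new indeterminates.

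**Lemma 3.** *Let $d_v=|\{i:v\in S_i\}|$.*

1. *We have $\deg_{y_v}D\le d_v\le k-1$ and $\sum_v d_v=k(k-1)$.*
2. *$D$ is homogeneous and invariant under simultaneous translation of all variables.*
3. *If $t\ge0$ is an integer and $|W\cap S_i|\ge t$ for all $i$, then $D$ has order at least $t(t+1)/2$ along $W$.*

*Proof.* The variable $y_v$ occurs in $d_v$ rows, with degree at most one in each. The MDS condition for $I=[k]$ gives $d_v\le k-1$. This proves (1).

Column $h$ is homogeneous of degree $k-1-h$, so $D$ is homogeneous. Expanding the $f_i$ in powers of $x-z$ instead of $x$ is a unitriangular change of basis, and does not change the determinant. This gives translation invariance.

For (3), use the same basis and substitute $y_v=z+\xi_v$ for $v\in W$. Each $f_i$ has at least $t$ factors $(x-z)-\xi_v$. For $h<t$, every monomial in column $h$ therefore has degree at least $t-h$ in the $\xi_v$. Sum over $h$. ∎

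### The first two terms of $\Delta$

Let $P\neq0$ be a polynomial in $n$ variables with individual degrees $n\ge\delta_1\ge\dots\ge\delta_n$, and let $\Sigma=\sum_j\delta_j$. Assign distinct values from $A$ to the variables in this order, keeping the polynomial nonzero. At step $j$, at most $j-1+\delta_j$ values are excluded. Since $(n-j)(n-\delta_j)\ge0$,
$$j+\delta_j\le n+\frac{j\delta_j}{n}\le n+\frac{\Sigma}{n}.$$
So the procedure succeeds if $|A|\ge n+\lfloor\Sigma/n\rfloor$. Taking $P=D$ gives the first term of $\Delta$.

For the second term, note that each complement $[n]\setminus S_i$ has size $r+1$, and that $v$ lies in $\nu_v=k-d_v$ of these complements. If no complement contains both $u$ and $v$, then $y_u-y_v$ divides $D$ by Lemma 3(3). For each $v$ there are at least $n-1-r\nu_v$ such $u$.

Let $P$ be the quotient of $D$ by all these linear factors. Then
$$\deg_{y_v}P\le k-\nu_v-(n-1-r\nu_v)=(r-1)(\nu_v-1).$$
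These bounds sum to $(r-1)\big(k(r+1)-n\big)=r(r-1)(k-1)$. The polynomials $P$ and $D$ have the same zeros with distinct coordinates, so the greedy procedure gives the second term of $\Delta$.

## 3. Successive leading coefficients

Fix an ordering $u_1,\dots,u_n$ of $[n]$, and put $V_j=\{u_{j+1},\dots,u_n\}$. Let $D_0=D$, and let $D_j$ be the leading coefficient of $D_{j-1}$ as a polynomial in $y_{u_j}$. Each $D_j$ is a nonzero polynomial in the variables indexed by $V_j$. It is homogeneous and translation invariant, since taking a leading coefficient preserves both properties.

For $v\in V_j$, let
$$e_j(v)=\deg_{y_v}D_j .$$
These numbers lie in $[0,k-1]$ and are nonincreasing in $j$. For $1\le l\le n-1$ and $0\le j\le n-1$, define
$$g_l=\frac1{n-l}\sum_{v\in V_l}\big(e_{l-1}(v)-e_l(v)\big),\qquad G(j)=\sum_{l=1}^jg_l .$$
Thus $g_l\ge0$ is the average fall in degree at step $l$. It depends only on $u_1,\dots,u_l$.

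Antisymmetrization is a standard device in the polynomial method for permutations; see [1] and [10, Theorem 9]. The next lemma gives a condition under which there is no cancellation.

**Lemma 4.** *Let $J\subseteq[n]$ and let $N\ge k-1$ be an integer. Suppose there are integers $h_j$, for $j\in J$, such that the numbers $c_j=h_j-e_{j-1}(u_j)$ satisfy:*

- *(a) $c_j\ge0$ for all $j\in J$;*
- *(b) $c_j+e_0(u_j)<N$ for all $j\in J$;*
- *(c) $c_j+e_{i-1}(u_j)<h_i$ for all $i<j$ in $J$.*

*If $|A|\ge N+n-|J|$, then $D$ is nonzero at some point of $A^n$ with distinct coordinates.*

*Proof.* Let $U=\{u_j:j\in J\}$, and put
$$Q=D\prod_{j\in J}y_{u_j}^{c_j},\qquad \widetilde Q=\sum_{\pi\in\operatorname{Sym}(U)}\operatorname{sgn}(\pi)\,\pi Q,$$
where $\pi$ replaces $y_v$ by $y_{\pi(v)}$. The monomial
$$\mathfrak m=\prod_{j\in J}y_{u_j}^{h_j}\prod_{j\notin J}y_{u_j}^{e_{j-1}(u_j)}$$
is the lexicographic leading monomial of $Q$.

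We claim that $\pi\mathfrak m$ does not occur in $Q$ for any $\pi\neq\mathrm{id}$. Let $i\in J$ be least with $\pi(u_i)\neq u_i$. Then $\pi(u_i)=u_j$ for some $j>i$ in $J$. The monomial $\pi\mathfrak m$ agrees with $\mathfrak m$ at $u_1,\dots,u_{i-1}$ and has exponent $h_i$ at $u_j$. By the definition of $D_{i-1}$, any monomial of $Q$ that agrees with $\mathfrak m$ at $u_1,\dots,u_{i-1}$ has exponent at most $c_j+e_{i-1}(u_j)$ at $u_j$. Condition (c) proves the claim. Hence $\mathfrak m$ has the same coefficient in $\widetilde Q$ as in $Q$, and $\widetilde Q\neq0$.

The polynomial $\widetilde Q$ has degree at most $k-1$ in each variable outside $U$. Assign distinct values from $A$ to these variables, keeping $\widetilde Q$ nonzero. This is possible because at least $N+1\ge k$ unused values are available at each step.

The set $A'$ of values still unused has at least $N$ elements. By (b), the specialized polynomial has degree less than $N$ in each remaining variable, so it is nonzero at some point of $(A')^U$. This point has distinct coordinates: if two coincide, the terms of $\widetilde Q$ cancel in pairs, in every characteristic. Some $\pi Q$ is nonzero there, so $D$ is nonzero at a permutation of the chosen values. ∎

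The next lemma turns vanishing along diagonals into falls in degree.

**Lemma 5.** *Let $0\le s<n$.*

1. *If $W\subseteq V_s$, $t\ge0$ is real, and $|W\cap S_i|\ge t$ for all $i$, then*
$$\sum_{j:\,u_j\in W}\min\{t,\ e_s(u_j)-e_{j-1}(u_j)\}\ \ge\ t^2/2 .$$
2. *The average of $e_s$ over $V_s$ is at most $2\big(G(n-1)-G(s)\big)$.*

*Proof.* We first show that if $D_s$ has order at least $\mu$ along a set $W\subseteq V_s$, then
$$\sum_{j:\,u_j\in W}\big(e_s(u_j)-e_{j-1}(u_j)\big)\ge\mu. \tag{1}$$

Form a polynomial $D^*$ from $D_s$ by replacing $y_v$ with $1/y_v$ for each $v\in W$ and multiplying by $\prod_{v\in W}y_v^{e_s(v)}$. We have
$$\frac1{z+\xi_v}=\frac1z-\frac{\xi_v}{z(z+\xi_v)}.$$
Expanding in power series in the $\xi_v$ over $\mathbb F(z)$ therefore shows that $D^*$ also has order at least $\mu$ along $W$. Since $D^*$ is a polynomial, we may set $z=0$. It follows that every monomial of $D^*$ has degree at least $\mu$ in the variables of $W$. The monomial $\prod_{j>s}y_{u_j}^{e_{j-1}(u_j)}$ occurs in $D_s$, and the corresponding monomial of $D^*$ gives (1).

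For part 1, let $c$ be the number of summands equal to $t$. If $c\ge t$, we are done. Otherwise, delete these $c$ elements from $W$. The remaining set $W'$ meets every $S_i$ in at least $t-c$ elements, so $D$ has order at least $(t-c)^2/2$ along $W'$ by Lemma 3(3). The same holds for $D_s$, which is a coefficient of $D$ with respect to variables outside $W'$. By (1), the sum is at least
$$ct+(t-c)^2/2\ge t^2/2 .$$

For part 2, homogeneity and translation invariance show that $D_s$ has order at least $\deg D_s=\sum_{j>s}e_{j-1}(u_j)$ along $V_s$. By (1),
$$\sum_{v\in V_s}e_s(v)\le2\sum_{j>s}\big(e_s(u_j)-e_{j-1}(u_j)\big)=2\sum_{l=s+1}^{n-1}(n-l)g_l .$$
Divide by $n-s$. ∎

## 4. Degrees fall steadily in a random order

Set
$$p=\frac{k-1}{n},\qquad \gamma=p^2,\qquad \Lambda=6\ln n,\qquad \rho=\Lambda p^3 .$$

**Lemma 6.** *For a uniformly random ordering, with probability at least $1-(k+1)n^{-4}$,*
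$$G(j)-G(i)\ge\gamma(j-i)-15\sqrt{\rho(j-i)}\qquad\text{for all }0\le i\le j\le n-1. \tag{2}$$

*Proof.* **Step 1: a weighted estimate.** Fix $0\le s<\tau\le n$ and put $m=\tau-s$. We show that, except with probability at most $(k+1)e^{-\Lambda}$,
$$\sum_{l=s+1}^{\tau-1}(\tau-l)g_l\ \ge\ \frac{\gamma m^2}{2}-\frac52\sqrt\rho\,m^{3/2}. \tag{3}$$

Let $\alpha=pm$. If $\alpha\le2\Lambda$, the right side is nonpositive and there is nothing to prove. Otherwise put $\theta=\sqrt{2\Lambda/\alpha}<1$ and $t=(1-\theta)\alpha$.

Let $W=\{u_{s+1},\dots,u_\tau\}$. Each $|W\cap S_i|$ is hypergeometric with mean $\alpha$. By the Chernoff bound [11, Theorems 2.1 and 2.10], it is less than $t$ with probability at most $e^{-\theta^2\alpha/2}=e^{-\Lambda}$.

For $s\le j<\tau$ and $v\in V_j$, put $\phi_j(v)=\min\{t,\ e_s(v)-e_j(v)\}$, and let $\bar\phi_j$ be its average over $V_j$. Define
$$Z=\sum_{j=s+1}^{\tau}\phi_{j-1}(u_j),\qquad \zeta_j=\phi_{j-1}(u_j)-\bar\phi_{j-1}.$$
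By Lemma 5(1), we have $Z\ge t^2/2$ except with probability at most $ke^{-\Lambda}$.

For $s<j<\tau$, the average of $\phi_{j-1}$ over $V_j$ equals $\bar\phi_{j-1}-\zeta_j/(n-j)$. Hence
$$\bar\phi_j\le\bar\phi_{j-1}+g_j-\frac{\zeta_j}{n-j},\qquad \bar\phi_s=0 .$$
Substituting into $Z=\sum_j(\zeta_j+\bar\phi_{j-1})$ gives
$$Z\le\sum_{l=s+1}^{\tau-1}(\tau-l)g_l+\sum_{j=s+1}^{\tau}w_j\zeta_j, \tag{4}$$
where $w_\tau=1$ and $w_j=1-\frac{\tau-j}{n-j}\in[0,1]$ for $j<\tau$.

Put $\lambda=\theta/\alpha$ and $X_j=\lambda w_j\phi_{j-1}(u_j)\ge0$. Then
$$e^{X_j-X_j^2/2}\le1+X_j,\qquad X_j^2\le\lambda^2t\,\phi_{j-1}(u_j).$$
Given $u_1,\dots,u_{j-1}$, the element $u_j$ is uniform in $V_{j-1}$, so $X_j$ has conditional mean $\lambda w_j\bar\phi_{j-1}$. Using $1+x\le e^x$, we obtain
$$\mathbb E\Big[\exp\big(\lambda w_j\zeta_j-\tfrac12\lambda^2t\,\phi_{j-1}(u_j)\big)\ \Big|\ u_1,\dots,u_{j-1}\Big]\le1 .$$
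Iterate this inequality and apply Markov's inequality. Except with probability at most $e^{-\Lambda}$,
$$\sum_jw_j\zeta_j\le\frac{\lambda tZ}{2}+\frac\Lambda\lambda\le\frac{\theta Z}{2}+\frac{\theta\alpha^2}{2}.$$
By (4), the left side of (3) is then at least
$$\Big(1-\frac\theta2\Big)\frac{(1-\theta)^2\alpha^2}{2}-\frac{\theta\alpha^2}{2}\ \ge\ \frac{\alpha^2}{2}-\frac74\theta\alpha^2 .$$
Since $7\sqrt2/4<5/2$, this proves (3). By a union bound, (3) holds for all pairs $s<\tau$ with the probability stated in the lemma.

**Step 2: removing the weights.** Fix $i<j$ and put $m=j-i$. For $1\le c\le m$, let
$$Y_c=\sum_{l=1}^cl\,(g_{j+1-l}-\gamma).$$
Applying (3) with $s=j-c$ and $\tau=j+1$ gives $Y_c\ge-\frac52\sqrt\rho\,(c+1)^{3/2}$. By partial summation,
$$
\begin{aligned}
G(j)-G(i)-\gamma m&=\frac{Y_m}{m}+\sum_{c=1}^{m-1}\frac{Y_c}{c(c+1)}\\
&\ge-\frac52\sqrt\rho\,\Big(2\sqrt{2m}+\sum_{c=1}^{m-1}\sqrt{2/c}\Big)\ \ge\ -15\sqrt{\rho m}.
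\end{aligned}
$$
This is (2). ∎

## 5. The third bound

Put
$$\varepsilon=\frac1{100},\qquad M=\frac\Lambda\varepsilon,\qquad \beta=\frac{60\rho}{\varepsilon},\qquad b=\lfloor M\beta n\rfloor=\Big\lfloor\frac{60\Lambda^2p^3n}{\varepsilon^2}\Big\rfloor .$$

**Proposition 7.** *If $p\Lambda^2\le\varepsilon$ and $|A|\ge n+2b$, then $D$ is nonzero at some point of $A^n$ with distinct coordinates.*

*Proof.* We construct an ordering and a set $J$ to which Lemma 4 applies. Let
$$n_0=\lceil\Lambda^2\rceil(b+1),\qquad T=n-n_0 .$$

We first record some numerical estimates. Since $p\ge1/n$, the hypothesis gives $\Lambda^2\le\varepsilon n$. Hence $n\ge100$, $\Lambda\ge10$ and $p\le\varepsilon/100$. Using $\gamma(k-1)=p^3n$, we get
$$\gamma\Lambda^2\le\frac{\varepsilon}{100},\qquad \gamma n_0\le\frac{\varepsilon(b+1)}{50},\qquad \gamma(k-1)\le\frac{\varepsilon(b+1)}{100}. \tag{5}$$
Also $n_0\le2\Lambda^2+120(p\Lambda^2/\varepsilon)^2pn\le4\varepsilon n$, and therefore
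$$T/3-\Lambda\ge k-1. \tag{6}$$

**Step 1: defining $J$.** For any ordering and $0\le j\le n-1$, set
$$H(j)=G(j)-(\gamma-\beta)j,\qquad H^*(j)=\max\{2\varepsilon,H(0),\dots,H(j)\},$$
$$\sigma(j)=\big\lfloor M\big(H^*(j)-2\varepsilon\big)\big\rfloor .$$
The function $\sigma$ is nondecreasing, and $\sigma(0)=0$. It counts exponents that we will leave unused when degrees fall unusually fast. Also put
$$R_j=\max\big\{0,\ \lfloor(T-j-1)/3-\Lambda\rfloor\big\}.$$

We define $J\subseteq[T]$ recursively. Write
$$\kappa(j)=|J\cap[1,j]|+\sigma(j).$$
For $0\le j<T$, call $v\in V_j$ *ready at time $j$* if both of the following hold:

- **(R1)** $e_i(v)-e_j(v)<\max\{1,\ \kappa(j)-\kappa(i)\}$ for all $0\le i\le j$;
- **(R2)** $e_j(v)\le b+R_j$.

Put $j+1$ in $J$ exactly when $u_{j+1}$ is ready at time $j$. The set of elements ready at time $j$ depends only on $u_1,\dots,u_j$.

**Step 2: choosing the ordering.** Take the ordering uniformly at random. For $l\in[T]$, let $I_l=1$ if $l\in J$ or if fewer than half the elements of $V_{l-1}$ are ready at time $l-1$. Otherwise let $I_l=0$.

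Given $u_1,\dots,u_{l-1}$, we have $I_l=1$ with probability at least $1/2$. So the conditional expectation of $e^{-I_l}$ is at most $(1+e^{-1})/2<e^{-1/3}$. Markov's inequality and a union bound show that, with probability at least $1-n^{-4}$,
$$\sum_{l=i+1}^jI_l\ge\frac{j-i}{3}-\Lambda\qquad\text{for all }0\le i\le j\le T. \tag{7}$$
Thus (2) and (7) hold together with probability at least $1-n^{-2}$.

Given $u_1,\dots,u_l$, the element $u_n$ is uniform in $V_l$. Hence $\mathbb Eg_l=\mathbb E[e_{l-1}(u_n)-e_l(u_n)]$, and Lemma 3(1) gives
$$\mathbb E\,G(n-1)\le\mathbb E\,e_0(u_n)\le pk=\gamma n+p .$$
Since $G(n-1)\ge0$, some ordering satisfies (2), (7) and
$$G(n-1)\le\frac{pk}{1-n^{-2}}\le\gamma n+2p. \tag{8}$$
Fix such an ordering. The rest of the proof is deterministic.

**Step 3: an upper bound on every interval.** By the arithmetic–geometric mean inequality, $15\sqrt{\rho m}\le\varepsilon+\beta m$ for all $m\ge0$. So (2) gives $H(j)\ge H(i)-\varepsilon$ whenever $i\le j$. Also $H(0)=0$, and (8) gives
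$$H(n-1)\le\gamma+2p+\beta n\le\varepsilon+\beta n .$$
It follows that, for all $j$,
$$H(j)\le H^*(j)\le H(j)+3\varepsilon,\qquad H^*(j)\le2\varepsilon+\beta n .$$
In particular, $0\le\sigma(j)\le b$. Since $1/M\le\varepsilon$, we also obtain
$$G(j)-G(i)\le\gamma(j-i)+\frac{\sigma(j)-\sigma(i)}{M}+4\varepsilon\qquad(0\le i\le j\le n-1). \tag{9}$$

**Step 4: at every time $j<T$, at least half of $V_j$ is ready.** We use induction on $j$. Suppose the assertion holds at all earlier times. Then $I_l$ is the indicator of $l\in J$ for $l\le j$, so (7) gives
$$\kappa(j)-\kappa(i)\ge\frac{j-i}{3}-\Lambda\qquad(0\le i\le j). \tag{10}$$

*Failure of (R1).* Let $\ell$ range over the powers of two in $[1,k-1]$. There are at most $\Lambda$ of them. Let $i_\ell$ be the least $i\in[0,j]$ with $\kappa(j)-\kappa(i)<2\ell$.

Suppose $v$ fails (R1) at some $i$. Choose $\ell$ with $\ell\le\max\{1,\kappa(j)-\kappa(i)\}<2\ell$. This is possible because that maximum is at most $e_i(v)\le k-1$. Then $i_\ell\le i$, and so
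$$e_{i_\ell}(v)-e_j(v)\ge\ell. \tag{11}$$

Fix $\ell$, and put $m=j-i_\ell$ and $E_\ell=G(j)-G(i_\ell)$. By (10),
$$m\le6\ell+3\Lambda\le4\Lambda\ell .$$
Moreover, $\sigma(j)-\sigma(i_\ell)\le\min\{2\ell,b\}$. Thus (9) and (5) give two bounds:
$$\frac{E_\ell}{\ell}\le4\gamma\Lambda+\frac2M+\frac{4\varepsilon}{\ell},$$
$$E_\ell\le6\gamma(k-1)+3\gamma\Lambda+\frac bM+4\varepsilon\le5\varepsilon(b+1).$$

We have
$$\sum_{v\in V_j}\big(e_{i_\ell}(v)-e_j(v)\big)\le\sum_{l=i_\ell+1}^j(n-l)g_l\le(n-j+m)E_\ell .$$
Since $n-j\ge n_0\ge\Lambda^2(b+1)$, the fraction of $V_j$ satisfying (11) is at most
$$\Big(1+\frac m{n_0}\Big)\frac{E_\ell}{\ell}\ \le\ \frac{E_\ell}{\ell}+\frac{4\Lambda E_\ell}{n_0}\ \le\ 4\gamma\Lambda+\frac2M+\frac{4\varepsilon}{\ell}+\frac{20\varepsilon}{\Lambda}.$$
Summing over $\ell$, the fraction failing (R1) is at most
$$4\gamma\Lambda^2+2\varepsilon+8\varepsilon+20\varepsilon\le31\varepsilon .$$

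*Failure of (R2).* By the definition of $R_j$,
$$n-1-j\le n_0+3(R_j+1+\Lambda).$$
With (5), this gives $\gamma(n-1-j)\le\varepsilon(b+R_j+1)$. By Lemma 5(2) and (9), the average of $e_j$ over $V_j$ is at most
$$2\Big(\gamma(n-1-j)+\frac bM+4\varepsilon\Big)\le10\varepsilon(b+R_j+1).$$
An element failing (R2) has $e_j(v)\ge b+R_j+1$. So the fraction failing (R2) is at most $10\varepsilon$.

Since $41\varepsilon<1/2$, the induction is complete. Consequently, $I_l$ is the indicator of $l\in J$ for every $l\in[T]$.

**Step 5: applying Lemma 4.** Put
$$N=|J|+2b,\qquad h_j=N-1-\kappa(j-1)\quad(j\in J).$$
By (7) and (6), $N\ge k-1$. Let $j\in J$, so that $u_j$ is ready at time $j-1$. We check the three conditions of Lemma 4.

(a) By (7), the bound $\sigma\le b$, and (R2),
$$h_j=|J\cap(j,T]|+2b-\sigma(j-1)\ge R_{j-1}+b\ge e_{j-1}(u_j).$$

(b) By (R1) with $i=0$, we have $e_0(u_j)-e_{j-1}(u_j)\le\kappa(j-1)$. Hence $c_j+e_0(u_j)\le N-1$.

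(c) If $i\in J$ and $i<j$, then $\kappa(j-1)-\kappa(i-1)\ge1$. So (R1) gives
$$c_j+e_{i-1}(u_j)=h_j+e_{i-1}(u_j)-e_{j-1}(u_j)<h_j+\kappa(j-1)-\kappa(i-1)=h_i .$$

Since $N+n-|J|=n+2b$, Lemma 4 proves the proposition. ∎

**Proof of Theorem 1.** Section 2 handles the first two terms of $\Delta$. If $n>k(k-1)$, the first term already gives $\Delta=0$. So assume $n\le k(k-1)$, which implies $\Lambda\le12\ln k$.

If $p\Lambda^2>\varepsilon$, then $k\ln^2k/n>\varepsilon/144$. Hence $Ck^3\ln^2k/n^2>k^2/n$, and the third term is not the minimum.

If $p\Lambda^2\le\varepsilon$, then Proposition 7 applies, and the integer $2b$ satisfies
$$2b\le\frac{120\cdot144}{\varepsilon^2}\cdot\frac{k^3\ln^2k}{n^2}\le\frac{Ck^3\ln^2k}{n^2}.$$
This gives the third term. For the statement about $\mathbb F_q$, take $A=\mathbb P^1(\mathbb F_q)$, which has $q+1$ points. ∎

Corollary 2 follows by taking $A$ to be the set of evaluation points of the given code.
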